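\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Rab}{\operatorname{Rab}}

\title{A short proof of Evans's theorem on regular induced subgraphs\\ of strongly regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Evans proved that the regular adjacency bounds on the order of a $d$-regular induced subgraph of a strongly regular graph are at least as good as Haemers' bounds. He also proved that, for each $d$, the upper bound is strictly better for infinitely many graphs of type~I and of type~II. We show by averaging that the condition defining these bounds is the single inequality
$\frac yv(\rho-\theta)(\theta-\sigma)\ge\{\theta\}(1-\{\theta\})$.
Haemers' bounds say only that its left side is nonnegative. The comparison is then immediate, and both infinite families follow by comparing the sizes of the two sides. We also give an elementary proof of the fact about primes that the type~I family requires.
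\end{abstract}

\section{The theorem and its background}

Let $\Gamma$ be a strongly regular graph, neither complete nor edgeless, with parameters $(v,k,\lambda,\mu)$. Its restricted eigenvalues $\rho\ge0>\sigma$ are the roots of
\[
g(t)=t^2-(\lambda-\mu)t-(k-\mu)=(t-\rho)(t-\sigma).
\]
The standard relation $k(k-\lambda-1)=\mu(v-k-1)$ says that $g(k)=\mu v$. The graph has \emph{type I} if its parameters have the form $(4n+1,2n,n-1,n)$, and \emph{type II} if $\rho$ and $\sigma$ are integers. We write $\{t\}=t-\lfloor t\rfloor$.

Fix an integer $d$ with $0\le d\le k$. Haemers \cite{Ha} proved that the order $y>0$ of a $d$-regular induced subgraph satisfies
\[
\ell:=v\,\frac{d-\rho}{k-\rho}\ \le\ y\ \le\ v\,\frac{d-\sigma}{k-\sigma}=:h.
\]
Statements about $\ell$ always assume that $\Gamma$ is connected, so that $\rho<k$ and $\ell$ is defined. Following Evans \cite{Ev}, put
\begin{align*}
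R(x,y)&=x(x+1)(v-y)-2xyk+(2x+\lambda-\mu+1)yd+y(y-1)\mu-yd^2,\\
S_d&=\bigl\{y\in\mathbb Z:\ d<y\le v,\ \ R(x,y)\ge0\text{ for all }x\in\mathbb Z\bigr\}.
\end{align*}
The \emph{regular adjacency bounds} are $\Rab_\ge=\max S_d$ and $\Rab_\le=\min S_d$. If $S_d$ is empty, they are $0$ and $v+1$ respectively.

We use two known families. For each prime $p\equiv1\pmod4$, the Paley graph $P_p$ has type I and order $p$. For each prime power $q$ there is a type II graph $\Gamma_q$ with
\[
v=q^4,\qquad k=(q-1)^2(q^2+1),\qquad \rho=(q-1)^2,\qquad \sigma=1-2q;
\]
see Calderbank and Kantor \cite[Example CY1]{CK}.

\begin{theorem}\leavevmode
\begin{enumerate}
\item[(a)] The order $y>0$ of any $d$-regular induced subgraph of $\Gamma$ satisfies $\Rab_\le\le y\le\Rab_\ge$.
\item[(b)] We have $\Rab_\ge\le\lfloor h\rfloor$ and $\Rab_\le\ge\lceil\ell\rceil$.
\item[(c)] For every $d\ge0$ and every prime power $q\ge2d+6$, the graph $\Gamma_q$ has $\Rab_\ge<\lfloor h\rfloor$.
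\item[(d)] For every $d\ge0$ there are infinitely many primes $p\equiv1\pmod 4$ for which $P_p$ has $\Rab_\ge<\lfloor h\rfloor$.
\end{enumerate}
\end{theorem}

\paragraph{Previous work.}
The theorem is due to Evans \cite[Theorems 4.2, 5.5, 6.15 and 6.8]{Ev}, except that his version of (c) has no explicit threshold. Greaves and Soicher \cite{GS} had treated cliques. The polynomial $R$ and the count proving (a) come from Soicher \cite{So1,So2}; see also Brouwer and Van Maldeghem \cite[\S1.1.14]{BV}. Neumaier \cite{Ne} had already obtained Haemers' bounds for strongly regular graphs by counting. For cliques, Bamberg and Rigg \cite{BR} recently eliminated $x$ by means of a discriminant with a nearest-integer correction.

The only proof of the whole theorem that I know is Evans's. For (b) it uses three lemmas, covering $\mu>0$, $\mu=0$ and $y=v$, and a factorisation checked with Gr\"obner bases. Parts (c) and (d) each require a further analysis of the roots of a specialisation of $R$. Part (d) also imports the equidistribution modulo $1$ of $\sqrt p/2$ over primes $p\equiv1\pmod4$ from \cite[Corollary 6.3]{Yi}. Results of this kind go back to Vinogradov. The proofs in \cite{BK,Sh} use Vaughan-type identities and derivative tests for exponential sums.

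\paragraph{What is new.}
The contribution is a simpler proof.
\begin{itemize}
\item Averaging an affine function gives the exact description \eqref{crit} of $S_d$. This replaces Evans's factorisation, which is equivalent to the case $x=m$ of \eqref{id} below. It needs no computer algebra and no separate case $\mu=0$.
\item Parts (b), (c) and (d) all follow from \eqref{crit}. We never evaluate $R$ again or solve a quadratic, and we gain the threshold in (c).
\item The fact about primes is proved from M\"obius inversion, partial summation and Cauchy--Schwarz. Its only other inputs are Mertens' estimate and Weyl's criterion.
\end{itemize}
Sections 2 and 3 alone prove the theorem if one quotes the fact about primes, as \cite{Ev} does. Section 4 removes that citation and is needed only for (d).

\section{The criterion, and parts (a) and (b)}

Regrouping the terms of $R$ gives
\begin{equation}\label{R}
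R(x,y)=(v-y)\,x(x+1)-(2x+1)\,y(k-d)+y\bigl(\mu y-g(d)\bigr).
\end{equation}

\begin{proof}[Proof of (a)]
Let $U$ induce a $d$-regular subgraph of order $y>0$, so that $d<y\le v$. Let $a_u$ be the number of neighbours of a vertex $u$ in $U$. Counting common neighbours of ordered pairs from $U$ gives $\sum_u a_u^2=y\bigl(k+\lambda d+\mu(y-1-d)\bigr)$. Also $\sum_u a_u=yk$, and $a_u=d$ on $U$. Hence
\[
\sum_{u\notin U}a_u=y(k-d),\qquad \sum_{u\notin U}a_u^2=y\bigl(\mu y-g(d)\bigr).
\]
By \eqref{R}, $R(x,y)=\sum_{u\notin U}(x-a_u)(x+1-a_u)$. A product of two consecutive integers is nonnegative, so $y\in S_d$.
\end{proof}

For $0<y<v$ put $w=y/v$, and define $\theta$ by writing $d$ as a weighted mean:
\begin{equation}\label{mean}
d=wk+(1-w)\theta.
\end{equation}
When a subgraph of order $y$ exists, $\theta$ is the second eigenvalue of the quotient matrix in Haemers' proof. Here we need only \eqref{mean}.

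\begin{lemma}\label{key}
An integer $y$ with $d<y<v$ lies in $S_d$ if and only if
\begin{equation}\label{crit}
w(\rho-\theta)(\theta-\sigma)\ \ge\ \{\theta\}\bigl(1-\{\theta\}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $m=d-\theta$, so that \eqref{mean} reads $y(k-d)=(v-y)m$. The function $g(t)-(t-k)(t-\theta)$ is affine. Its value at $d$ is therefore the weighted mean of its values at $k$ and $\theta$:
\[
g(d)+(k-d)m=wg(k)+(1-w)g(\theta)=\mu y+(1-w)g(\theta).
\]
Multiplying by $y$ gives $y(\mu y-g(d))=(v-y)\bigl(m^2-wg(\theta)\bigr)$. Thus \eqref{R} becomes
\begin{equation}\label{id}
\frac{R(x,y)}{v-y}=(x-m)(x+1-m)+w(\rho-\theta)(\theta-\sigma).
\end{equation}
Over integers $x$, the first product is least at $x=\lfloor m\rfloor$. Its value there is $-\{m\}(1-\{m\})$, which equals $-\{\theta\}(1-\{\theta\})$ because $m+\theta$ is an integer.
\end{proof}

\begin{proof}[Proof of (b)]
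Let $y\in S_d$. If $y<v$, then \eqref{crit} forces $\sigma\le\theta\le\rho$, so \eqref{mean} gives
\[
wk+(1-w)\sigma\ \le\ d\ \le\ wk+(1-w)\rho .
\]
These inequalities say exactly that $y\le h$ and $y\ge\ell$. They also hold for $y=v$ and $w=1$: the affine function $R(x,v)$ has slope $-2v(k-d)$, so $v\in S_d$ forces $d=k$. If $S_d$ is empty, (b) holds because $h>0$ and $\ell\le v$.
\end{proof}

\section{Strict improvement: parts (c) and (d)}

Take $y=\lfloor h\rfloor$ and $f=\{h\}$, and suppose that $d<y<v$, as will be the case below. By \eqref{mean},
\[
\theta=\sigma+\varepsilon,\qquad\text{where}\quad \varepsilon=\frac{k-\sigma}{v-y}\,f\ \ge0 .
\]
Since $\rho-\theta\le\rho-\sigma$, Lemma~\ref{key} and (b) show that $\Rab_\ge<\lfloor h\rfloor$ whenever
\begin{equation}\label{test}
w(\rho-\sigma)\,\varepsilon\ <\ \{\theta\}\bigl(1-\{\theta\}\bigr).
\end{equation}

\begin{proof}[Proof of (c)]
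Put $N=q^2-2q+2$. For $\Gamma_q$ we have $\rho-\sigma=q^2$ and $k-\sigma=q^2N$, so
\[
h=\frac{q^2(2q+d-1)}{N}=(2q+d+3)+\frac{(2d+2)q-2d-6}{N}.
\]
As $q\ge2d+6$, the last fraction lies in $(0,1)$. The two summands are therefore $y$ and $f$, and
\[
w(\rho-\sigma)+f=\frac y{q^2}+f\le\frac yN+f=\frac{(2d+4)q-d-3}{N}<1 .
\]
Since $y<3q$, we have $q^2N\le q^4-y$, and so $0<\varepsilon\le f$. As $\sigma$ is an integer, $\{\theta\}=\varepsilon$. Now \eqref{test} follows from $w(\rho-\sigma)<1-f\le1-\varepsilon$.
\end{proof}

\begin{proof}[Proof of (d)]
Put $s=\sqrt p$. For $P_p$ we have $\sigma=-(s+1)/2$, $\rho-\sigma=s$ and $k-\sigma=s(s+1)/2$, so
\[
h=s+2d-\frac{2d}{s+1}.
\]
By Lemma~\ref{primes} below, we may let $p\to\infty$ through primes $p\equiv1\pmod4$ with $s=2n+t$, where $n\in\mathbb Z$ and $\frac15<t<\frac25$. Then eventually $y=2n+2d$, and
\[
f=t+o(1),\qquad \varepsilon=\tfrac t2+o(1),\qquad \theta=-n-\tfrac12+o(1),\qquad w(\rho-\sigma)=\frac ys\to1 .
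\]
The left side of \eqref{test} is thus at most $\frac15+o(1)$, while the right side tends to $\frac14$.
\end{proof}

\section{An elementary proof of the fact about primes}

The statement below is known, and treating a bilinear sum by Cauchy--Schwarz is Vinogradov's method. The shortcut is to discard all integers with a small prime factor. After that, the plain identity $\Lambda=\mu*\log$ suffices, because $\log1=0$. Letting the cutoff grow only at the end is in the spirit of Daboussi and K\'atai \cite{Ka}.

In this section $\mu$ is the M\"obius function, $\Lambda$ is the von Mangoldt function, and $e(t)=e^{2\pi it}$.

\begin{lemma}\label{primes}
Every nonempty open subinterval of $(0,1)$ contains $\{\sqrt p/2\}$ for infinitely many primes $p\equiv1\pmod4$.
\end{lemma}

\begin{proof}
It suffices to show, for each real $\alpha\ne0$ and both Dirichlet characters $\chi$ modulo $4$, that
\begin{equation}\label{goal}
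E(X):=\sum_{n\le X}\Lambda(n)\chi(n)e(\alpha\sqrt n)=o(X).
\end{equation}
Indeed, let $p$ run over primes congruent to $1$ modulo $4$. Averaging \eqref{goal} over $\chi$ and dropping proper prime powers gives $\sum_{p\le X}e(\alpha\sqrt p)\log p=o(X)$. Mertens' estimate $\sum_{p\le X}(\log p)/p=\frac12\log X+O(1)$ \cite[Theorem 7.3]{Ap}, applied at $X$ and at a small fixed multiple of $X$, gives $\sum_{p\le X}\log p\gg X$. By Weyl's criterion, the points $\sqrt p/2$ with weights $\log p$ are then equidistributed modulo $1$, which implies the lemma.

From now on, implied constants depend only on $\alpha$. We use one estimate. If $c$ has period $Q$ and $|c|\le1$, then for real $\gamma\ne0$ and $N\ge1$,
\begin{equation}\label{calc}
\sum_{n\le N}c(n)e(\gamma\sqrt n)\ll Q\sqrt N\,\bigl(|\gamma|+|\gamma|^{-1}\bigr).
\end{equation}
To see this, write $\sum_{n\le t}c(n)=c_0t+O(Q)$, where $c_0$ is the mean of $c$. By partial summation, the sum in \eqref{calc} is $c_0\int_0^Ne(\gamma\sqrt t)\,dt+O\bigl(Q(1+|\gamma|\sqrt N)\bigr)$. The integral equals $\int_0^{\sqrt N}2u\,e(\gamma u)\,du$, which is $O(\sqrt N/|\gamma|)$ by parts.

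Fix an integer $K\ge2$ and put $Q=(K^2)!$. Let $\psi(n)=\chi(n)$ if $\gcd(n,Q)=1$, and $\psi(n)=0$ otherwise. Then $\psi$ is completely multiplicative and has period $Q$. Replacing $\chi$ by $\psi$ changes $E(X)$ by at most $K^2\log X$. Since $\Lambda(n)=\sum_{ab=n}\mu(a)\log b$, we get
\[
|E(X)|\le K^2\log X+\sum_{a\le X}\Bigl|\sum_{b\le X/a}\psi(b)(\log b)\,e(\alpha\sqrt{ab})\Bigr| .
\]
Note that $\psi(b)\log b=0$ for every $b<K^2$, including $b=1$.

By \eqref{calc} with $\gamma=\alpha\sqrt a$ and partial summation, each inner sum is $O(Q\sqrt X\log X)$. So the terms with $a\le X^{1/3}$ contribute $O(QX^{5/6}\log X)$.

In the remaining terms $b<X^{2/3}$. Split the range of $b$ into the blocks $B_j=[j^2,(j+1)^2)$. These terms then contribute at most $\sum_{K\le j\le X^{1/3}}T_j$, where
\[
T_j=\sum_{a\le X/j^2}\Bigl|\sum_{b\in B_j,\ b\le X/a}\psi(b)(\log b)\,e(\alpha\sqrt{ab})\Bigr| .
\]
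By Cauchy--Schwarz,
\[
T_j^2\ll\frac{X\log^2j}{j^2}\sum_{b,b'\in B_j}\Bigl|\sum_{a\le X/\max(b,b')}e\bigl(\alpha(\sqrt b-\sqrt{b'})\sqrt a\bigr)\Bigr| .
\]
The $2j+1$ pairs with $b=b'$ contribute $O(X/j)$ to the sum over $b,b'$. For $b\ne b'$ we have $|b-b'|/(2j+2)\le|\sqrt b-\sqrt{b'}|\le1$, so \eqref{calc} with $c=1$ and period $1$ bounds the sum over $a$ by $O(\sqrt X/|b-b'|)$. These pairs contribute $O(\sqrt X\,j\log j)$ in total. Hence
\[
T_j\ll\bigl(Xj^{-3/2}+X^{3/4}j^{-1/2}\bigr)\log^2j,
\qquad
\sum_{K\le j\le X^{1/3}}T_j\ll \frac{X\log^2K}{\sqrt K}+X^{11/12}\log^2X .
\]
Therefore $\limsup_{X\to\infty}|E(X)|/X\ll K^{-1/2}\log^2K$. Letting $K\to\infty$ proves \eqref{goal}.
\end{proof}

\end{document}
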